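# A short proof of the Munasinghe–Straube compactness theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Munasinghe and Straube proved that the $\bar\partial$-Neumann operator is compact when short complex tangential flows carry the boundary points of infinite type to points of finite type. We give a short proof that needs no covering lemma, overlap count, Sobolev interpolation or commutator computation. A small change enlarges the range of their exponent from $C_3<(n+1)/n$ to $C_3<n/(n-1)$. An appendix shows that a coefficient bound used tacitly in their paper cannot be omitted.

## 1. The theorem and its known proof

Let $\Omega\subset\mathbb C^n$, $n\ge2$, be a smooth bounded pseudoconvex domain. Write $M=b\Omega$, let $\sigma$ be surface measure, and let $K\subset M$ be the set of points of infinite D'Angelo type. Fix a defining function $\rho$ with $|\nabla\rho|=1$ on $M$.

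A vector $a\in\mathbb C^n$ is *complex tangential* at a point of $M$ if $\sum\rho_{z_l}a_l=0$ there. Put $H(a)=\sum\rho_{z_l\bar z_{l'}}a_l\bar a_{l'}$, and let $\lambda_0\ge0$ be the minimum of $H$ on complex tangential unit vectors. We apply these notions to $(1,0)$-fields and $(0,1)$-forms through their coefficient vectors. Vector fields act on forms coefficientwise.

**Theorem 1** (Munasinghe–Straube [MS07]). *Let $X_1,\dots,X_m$ be smooth complex tangential $(1,0)$-fields on $M$ near $K$ with $H(X_i)\le C\lambda_0$. Let $Y_1,\dots,Y_{2m}$ be their real and imaginary parts. Suppose there are positive numbers $\varepsilon_j\to0$ and constants $A,C_1,C_2>0$ and $1\le C_3<(n+1)/n$ with the following property. For every $j$ and every $p\in K$ there is a smooth real vector field $Z=Z_{p,j}$ on a neighborhood of $p$ in $M$ such that:*

1. *$Z=\sum b_iY_i$ with real functions $b_i$ satisfying $|b_i|\le A$;*
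2. *$|Z|=1$ and $|\operatorname{div}Z|\le C_1$;*
3. *at time $\varepsilon_j$, the flow of $Z$ carries every $y\in K$ with $|y-p|<C_2\varepsilon_j^{C_3}$ into $M\setminus K$.*

*Then the $\bar\partial$-Neumann operator $N_1$ is compact.*

**The constant $A$.** The statement in [MS07] says only that $Z$ lies in the span of the $Y_i$. The proof there uses a uniform bound on the coefficients: its estimate (2) replaces $|Zu|^2$ by $2m\sum|Y_iu|^2$, which corresponds to $A=1$. A bound near $K$ follows from $|Z|=1$ when the $Y_i$ have constant rank there. In general it has to be read as part of the hypothesis, because without it the statement is false. The appendix gives a counterexample and is not used elsewhere.

**Previous work.** Straube [S04] proved the case $n=2$; see also [S10, pp. 120–124]. He covers $K$ by balls using a Vitali-type lemma and integrates along a flow from each ball. He then interpolates subelliptic estimates, with errors adjusted to the number of balls, and counts the overlaps of the transported sets.

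The proof in [MS07] quotes that argument and adds an estimate for $X_iu$. Following Derridj [D], this estimate comes from expanding $[X_i,\bar X_i]$, integrating by parts repeatedly and absorbing error terms. I know of no other proof of Theorem 1. The same scheme is used in [MS12] for the complex Green operator, with $K$ the weakly pseudoconvex set and, for hypersurfaces, $C_3<(2n+1)/(2n-1)$.

**What is new.** We keep Straube's idea of integrating along the flow and replace the rest of the proof.

- The estimate for $X_iu$ is read off from the Kohn–Morrey formula for one auxiliary form.
- We work with a weakly null sequence. Every contribution from the finite type points is then $o(1)$, and its constants need not be tracked.
- We integrate a one-ball inequality over all centers. Fubini's theorem takes the place of both the covering and the overlap count.

Auxiliary forms, concentrating sequences and averaging are familiar devices; for the first, compare [S08, Lemma 2]. The proof of Theorem 1 is in §3, and §4 improves the exponent.

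## 2. Standard facts

We use three facts, all of which the original proof also uses. Put
$$\mathcal D=C^\infty_{(0,1)}(\bar\Omega)\cap\operatorname{dom}\bar\partial^*,\qquad Q(u)=\|u\|^2+\|\bar\partial u\|^2+\|\bar\partial^*u\|^2 .$$
A smooth form $u=\sum u_l\,d\bar z_l$ lies in $\mathcal D$ exactly when it is complex tangential on $M$. In that case $\bar\partial^*u=-\sum\partial u_l/\partial z_l$.

**(F1)** The Kohn–Morrey formula [CS, Proposition 4.3.1] says that for $u\in\mathcal D$,
$$Q(u)=\|u\|^2+\sum_l\|\bar\partial u_l\|^2+\int_MH(u)\,d\sigma .$$

**(F2)** The operator $N_1$ is compact if and only if $\operatorname{dom}\bar\partial\cap\operatorname{dom}\bar\partial^*$, with norm $Q^{1/2}$, embeds compactly in $L^2$ [FS, Lemma 1.1]. Moreover, $\mathcal D$ is dense in this space [CS, Lemma 4.3.2]. So if $N_1$ is not compact, there are $u_k\in\mathcal D$ with
$$\|u_k\|=1,\qquad \sup_kQ(u_k)<\infty,\qquad u_k\to0\ \text{ weakly in }L^2. \tag{1}$$

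**(F3)** The set $K$ is closed [DA]. Each point of $\bar\Omega\setminus K$ has a neighborhood such that, for some $s>0$, the estimate $\|v\|_{W^s}^2\lesssim Q(v)$ holds for all $v\in\mathcal D$ supported there. This is Catlin's theorem [C] at boundary points and ellipticity in the interior. By a cutoff and Rellich's lemma, any sequence (1) tends to $0$ in $L^2$ on each compact subset of $\bar\Omega\setminus K$.

## 3. Proof of Theorem 1

**Lemma.** *Let $X=\sum a_l\,\partial/\partial z_l$ be smooth on $\bar\Omega$. Suppose that on $M$ it is complex tangential and satisfies $H(X)\le C\lambda_0$. Then $\|(X+\bar X)u\|^2\lesssim Q(u)$ for $u\in\mathcal D$.*

*Proof.* Let $f$ be a coefficient of $u$, and put $v=f\sum a_l\,d\bar z_l\in\mathcal D$. Then $|\bar\partial v_l|\lesssim|\bar\partial f|+|f|$, and on $M$
$$H(v)=|f|^2H(X)\le C\lambda_0|u|^2\le CH(u).$$
Hence $Q(v)\lesssim Q(u)$ by (F1). Since $Xf=-\bar\partial^*v+O(|f|)$ and $\bar Xf=O(|\bar\partial f|)$, the claim follows. ∎

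Suppose that $N_1$ is not compact, and take $u_k$ as in (1).

**Setup.** Multiply the $X_i$ by a cutoff equal to $1$ near $K$, so that they are defined on all of $M$. For large $j$, all trajectories used below stay where the cutoff equals $1$.

Identify a collar of $M$ in $\bar\Omega$ with $M\times[0,\delta]$, and let vector fields and flows on $M$ act in the first variable. For $S\subset M$ write
$$\|f\|_S^2=\int_S\int_0^\delta|f(y,s)|^2\,ds\,d\sigma(y).$$
Extend the $Y_i$ smoothly from the collar to $\bar\Omega$. The Lemma applies to them, since their $(1,0)$-parts on $M$ are constant multiples of $X_1,\dots,X_m$.

Put $g_k=A\sum_i|Y_iu_k|$, so that $|Z_{p,j}u_k|\le g_k$ along the trajectories used below. The Lemma and (F3) give, for large $k$,
$$\|u_k\|_M\asymp1,\qquad \|g_k\|_M\lesssim1,\qquad\text{and}\qquad \|u_k\|_S\to0\ \text{ whenever }\bar S\cap K=\emptyset. \tag{2}$$

**One ball.** Fix a large $j$. Put $\varepsilon=\varepsilon_j$, $r=C_2\varepsilon^{C_3}/3$, and $B(x,t)=\{y\in M:|y-x|\le t\}$. We claim that for each $x\in M$,
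$$\|u_k\|_{B(x,r)}\le2\varepsilon\,\|g_k\|_{B(x,r+\varepsilon)}+o(1)\qquad(k\to\infty). \tag{3}$$

If $B=B(x,r)$ misses $K$, this follows from (2). Otherwise pick $p\in B\cap K$, and let $F^t$ be the flow of $Z_{p,j}$. By hypothesis, $F^\varepsilon$ maps the compact set $B\cap K$ into $M\setminus K$. It therefore does the same to some compact neighborhood $V$ of $B\cap K$ in $B$. On $V\times[0,\delta]$ we have
$$|u_k|\le|u_k\circ F^\varepsilon|+\int_0^\varepsilon g_k\circ F^t\,dt .$$
For $0\le t\le\varepsilon$, unit speed gives $F^t(V)\subset B(x,r+\varepsilon)$. By Liouville's formula, the Jacobian of $F^t$ is at least $e^{-C_1\varepsilon}\ge1/4$. Minkowski's inequality and a change of variables now give
$$\|u_k\|_B\le\|u_k\|_{B\setminus V}+2\|u_k\|_{F^\varepsilon(V)}+2\varepsilon\|g_k\|_{B(x,r+\varepsilon)} .$$
The first two terms on the right tend to $0$ by (2). This proves (3).

**Averaging.** By (2) and (3), the functions
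$$h_k(x)=\|u_k\|^2_{B(x,r)}-4\varepsilon^2\|g_k\|^2_{B(x,r+\varepsilon)}$$
are uniformly bounded and satisfy $\limsup_kh_k(x)\le0$ for every $x$. Fatou's lemma gives $\limsup_k\int_Mh_k\,d\sigma\le0$. By Fubini's theorem, for $0<t\le1$,
$$\int_M\|f\|^2_{B(x,t)}\,d\sigma(x)=\int_M\int_0^\delta|f(y,s)|^2\,\sigma(B(y,t))\,ds\,d\sigma(y)\asymp t^{2n-1}\|f\|_M^2 .$$
Using (2) once more, we obtain
$$r^{2n-1}\lesssim\varepsilon^2(r+\varepsilon)^{2n-1}\lesssim\varepsilon^{2n+1},$$
with constants independent of $j$. Letting $j\to\infty$ forces $C_3\ge\frac{2n+1}{2n-1}>\frac{n+1}{n}$, a contradiction. ∎

## 4. A larger exponent

The proof above already covers $C_3<(2n+1)/(2n-1)$. We gain more by noting that complex tangential trajectories fill only a thin part of $B(x,r+\varepsilon)$.

**Theorem 2.** *Theorem 1 holds for $1\le C_3<n/(n-1)$.*

*Proof.* Keep the notation of §3. Since $1\le C_3<2$, we have $\varepsilon^2\lesssim r\lesssim\varepsilon$. Put $\ell_y(a)=\sum\rho_{z_l}(y)a_l$.

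A trajectory $\gamma$ starting in $B(x,r)$ satisfies $\ell_\gamma(\gamma')=0$. Hence, for $0\le t\le\varepsilon$,
$$\frac{d}{dt}\,\ell_\gamma(\gamma-x)=O(|\gamma-x|)=O(\varepsilon).$$
The initial value of $\ell_\gamma(\gamma-x)$ is $O(r)$. So, for a constant $C'$ independent of $x$ and $j$, the trajectory stays in
$$T(x)=\{y\in B(x,r+\varepsilon):|\ell_y(y-x)|\le C'r\}.$$
Thus (3) holds with $T(x)$ in place of $B(x,r+\varepsilon)$.

Now fix $y$. Near $y$, the hypersurface $M$ is a graph of bounded slope over its tangent hyperplane. The functional $2\operatorname{Im}\ell_y$ is the component along a unit vector of that hyperplane. Therefore $\{x:y\in T(x)\}$ projects into a box with one side $O(r)$ and $2n-2$ sides $O(\varepsilon)$, and it has measure $O(r\varepsilon^{2n-2})$.

The averaging step now gives $r^{2n-1}\lesssim\varepsilon^2\cdot r\varepsilon^{2n-2}$. This forces $C_3\ge n/(n-1)$, a contradiction. ∎

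## Appendix. The coefficient bound cannot be omitted

**Proposition.** *There is a smooth bounded pseudoconvex domain in $\mathbb C^3$ whose operator $N_1$ is not compact, and which satisfies all the hypotheses of Theorem 1 except $|b_i|\le A$. One can take $C_3=1$ and smooth coefficients $b_i$.*

Steps 1–3 adapt Matheos's Hartogs domain ([M]; see [FS, Theorem 4.2]) by adding a variable. In Step 4, expansion in the new variable cancels the divergence of a strongly contracting flow. Write $\mathbb D_t=\{z\in\mathbb C:|z|<t\}$.

**Step 1: a weight.** Fix a dense sequence in $\mathbb D_{1/2}$ and a function $f_0\in C_0^\infty(\mathbb D_{1/2})$ with $\|f_0\|_{L^2}=2$. For $i=1,2,\dots$ make the following choices.

- Let $c_i$ be the first point of the sequence outside $\bar D_1\cup\dots\cup\bar D_{i-1}$.
- Choose a smooth $f_i$ with $\operatorname{supp}f_i\subset\operatorname{supp}f_{i-1}\setminus\{c_i\}$ and $\|f_i-f_{i-1}\|_{W^1}\le2^{-i}$. A logarithmic cutoff at $c_i$ achieves this.
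- Choose an open disc $D_i$ centered at $c_i$ whose closure lies in $\mathbb D_{1/2}$ and misses $\operatorname{supp}f_i$ and the earlier closed discs.

Then $E=\bar{\mathbb D}_{1/2}\setminus\bigcup D_i$ is compact and nowhere dense, and $1\le\|f_i\|_{L^2}\le\|f_i\|_{W^1}\lesssim1$.

Radial mollification gives a smooth $\varphi_i$ that equals $\log|z-c_i|^2$ off $D_i$ and has $\Delta\varphi_i>0$ on $D_i$. Let $\varphi_0$ be the radial function on $\mathbb D_1$ that vanishes on $\bar{\mathbb D}_{1/2}$ and solves
$$\Delta\varphi_0=-\chi_0\,\Delta\log(1-|z|^2).$$
Here $\chi_0\ge0$ is smooth and radial, vanishes exactly on $\bar{\mathbb D}_{1/2}$, and equals $1$ near $|z|=1$. Then $\varphi_0+\log(1-|z|^2)$ is radial and harmonic near the unit circle, so it is smooth up to that circle.

Put $k_0=2$. Choose a proper multiple $k_i$ of $k_{i-1}$ with $\|\varphi_i\|_{C^i(\bar{\mathbb D}_1)}/k_i\le2^{-i}/k_{i-1}$. Set
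$$\varphi=\varphi_0+\sum_{i\ge1}\frac{\varphi_i}{k_i},\qquad G_i=\prod_{l=1}^i(z-c_l)^{k_i/k_l}.$$
The function $\varphi$ is smooth and subharmonic on $\mathbb D_1$, and $\Delta\varphi$ vanishes exactly on $E$. By the choice of the $k_l$,
$$\bigl|k_i\varphi-\log|G_i|^2\bigr|\le1\quad\text{on }\operatorname{supp}f_i. \tag{4}$$

**Step 2: the domain.** Put $\psi=\varphi+|z|^2$ and
$$\Omega=\{(z,\zeta,w):|z|<1,\ e^\psi|\zeta|^2+e^\varphi|w|^2<1\}.$$
The function $e^{-\varphi}$ is $1-|z|^2$ times a smooth positive function on $\bar{\mathbb D}_1$. The defining function $e^{|z|^2}|\zeta|^2+|w|^2-e^{-\varphi}$ therefore shows that $\Omega$ is smooth and bounded, and strictly pseudoconvex where $|z|=1$.

At the other boundary points, the complex Hessian of $e^\psi|\zeta|^2+e^\varphi|w|^2$ on a vector $a$ is
$$\kappa|a_1|^2+e^\psi|a_2+\zeta\psi_za_1|^2+e^\varphi|a_3+w\varphi_za_1|^2,\qquad\kappa=\varphi_{z\bar z}+e^\psi|\zeta|^2. \tag{5}$$
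Hence $\Omega$ is pseudoconvex and $K\subset\{z\in E,\ \zeta=0\}$.

On $W=M\cap\{|z|<3/4,\ e^\psi|\zeta|^2<1/2\}$ consider the complex tangential fields
$$X_1=\partial_z-\zeta\psi_z\partial_\zeta-w\varphi_z\partial_w,\qquad X_2=\zeta\partial_\zeta-\frac{e^{|z|^2}|\zeta|^2}{\bar w}\,\partial_w .$$
By (5), on $W$ we have $\lambda_0\gtrsim\kappa$, $H(X_1)\lesssim\kappa$ and $H(X_2)\lesssim|\zeta|^2\lesssim\kappa$. So $H(X_1),H(X_2)\le C\lambda_0$.

**Step 3: $N_1$ is not compact.** The forms $\alpha_i=f_iG_iw^{k_i-2}\,d\bar z$ are nonzero, $\bar\partial$-closed and pairwise orthogonal. The function $U_i=\bar\partial^*N_1\alpha_i$ solves $\bar\partial U_i=\alpha_i$, so it is smooth in $\Omega$ and holomorphic in $(\zeta,w)$. Let $P_i(z)$ be its Taylor coefficient of $\zeta^0w^{k_i-2}$. Then $\partial_{\bar z}P_i=f_iG_i$, and therefore
$$1\le\int|f_i|^2=-\int\frac{P_i}{G_i}\,\partial_{\bar z}\bar f_i\lesssim\|P_i/G_i\|_{L^2(\operatorname{supp}f_i)} .$$
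By scaling, the integral of $|w|^{2k_i-4}$ over the fiber above $z$ equals $\gamma_ie^{-k_i\varphi-|z|^2}$ for a constant $\gamma_i>0$. Monomials are orthogonal on each fiber, so (4) gives $\|U_i\|^2\gtrsim\gamma_i\gtrsim\|\alpha_i\|^2$. Thus
$$(N_1\alpha_i,\alpha_i)\ge\|U_i\|^2\gtrsim\|\alpha_i\|^2$$
along an orthogonal sequence, and $N_1$ is not compact.

**Step 4: the flows.** Let $\Sigma=W\cap\{\zeta=0\}$. For a complex function $\tau(z)$, the field $T=2\operatorname{Re}(\tau X_1)$ is tangent to $\Sigma$ and moves $z$ with velocity $\tau$. Its length on $\Sigma$ is $|\tau|\omega$, where $\omega=(1+e^{-\varphi}|\varphi_z|^2)^{1/2}$. Fix $\theta\in(0,1]$ with $\omega\le1/\theta$ on $\mathbb D_{3/4}$.

Let $0<\varepsilon<1/4$, and let $p\in K$ have first coordinate $z_0$. Choose $q\notin E$ with $|q-z_0|<\theta\varepsilon/2$. Choose $\eta>0$ with $\{|z-q|\le\eta\}\subset\mathbb D_{3/4}\setminus E$. Let $0\le\chi\le1$ be smooth, equal to $0$ for $|z-q|\le\eta/2$ and equal to $1$ for $|z-q|\ge\eta$. For $z\ne q$, let $\tau$ be the positive multiple of
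$$\bigl(-\chi+\sqrt{-1}\,(1-\chi)\bigr)(z-q)$$
for which $|\tau|\omega=1$.

Consider a trajectory of $T$ starting at a point of $K$ within distance $\theta\varepsilon/2$ of $p$. It stays in $\Sigma$, and its $z$-coordinate starts within distance $\theta\varepsilon$ of $q$. This coordinate moves straight toward $q$, with speed at least $\theta$, until it reaches the annulus $\eta/2\le|z-q|\le\eta$. It never leaves that annulus afterwards. At time $\varepsilon$ the trajectory is therefore outside $K$.

It remains to correct the divergence. In the coordinates $(z,\zeta,\arg w)$ on $W$, the field $R=2\operatorname{Re}X_2$ is $\zeta\partial_\zeta+\bar\zeta\partial_{\bar\zeta}$. So $R=0$ and $\operatorname{div}R=2$ on $\Sigma$. Put
$$\tilde Z=T-\tfrac12(\operatorname{div}T)R,\qquad Z=\tilde Z/|\tilde Z| .$$
On $\Sigma'=\Sigma\setminus\{z=q\}$, the field $\tilde Z$ equals $T$, has length $1$, is tangent to $\Sigma'$, and has divergence $0$. Hence $Z=T$ and $\operatorname{div}Z=0$ on $\Sigma'$.

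Restrict $Z$ to a neighborhood of $\Sigma'$ in $M$ on which it is defined and $|\operatorname{div}Z|<1$. This neighborhood contains $p$ and all the trajectories above. There $Z$ is a unit field and a combination, with smooth real coefficients, of the real and imaginary parts of $X_1$ and $X_2$. Conditions 2 and 3 of Theorem 1 hold with $C_1=1$, $C_2=\theta/2$ and $C_3=1$. ∎
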